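# Sharp Alexandrov–Fenchel and Brunn–Minkowski inequalities for mixed integrals of α-concave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman and Rotem proved sharp Alexandrov inequalities for the mixed integrals of one α-concave function with the Euclidean ball. We prove the general Alexandrov–Fenchel inequality for mixed integrals, in which every argument may be a different α-concave function. Their inequality is a special case, with the same constant and the same threshold for α. For log-concave functions with maximum 1 and even $n$, the quadratic case is
$$V(f,g,h_3,\dots,h_n)^2\ge \binom{n}{n/2}^{-1}V(f,f,h_3,\dots,h_n)\,V(g,g,h_3,\dots,h_n),$$
and the constant is optimal. In every dimension we find the optimal lower bounds for $V(f_1,\dots,f_n)$ and for $\int f\oplus g$ in terms of the integrals of the functions.

## 1. Introduction

### 1.1. Setting

A *convex body* is a nonempty compact convex subset of $\mathbb R^n$. We write $D$ for the Euclidean unit ball, $|K|$ for volume, and $K[j]$ for an argument repeated $j$ times. For $\alpha\in\mathbb R$ and $s\ge0$ put
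$$\psi_\alpha(s)=(1-\alpha s)_+^{1/\alpha},\qquad \psi_0(s)=e^{-s},\qquad \psi_\alpha(\infty)=0 .$$

As in [MR2], $\mathrm C_\alpha$ is the class of upper semicontinuous α-concave functions $f:\mathbb R^n\to[0,1]$ that have maximum 1 and vanish at infinity. Here α-concavity means that $\{f>0\}$ is convex and that $\psi_\alpha^{-1}\circ f$ is convex on it. These classes grow as α decreases, and they all contain the indicators of convex bodies. The case $\alpha=0$ is log-concavity.

Milman and Rotem [MR1, MR2] studied the sum
$$(f\oplus g)(x)=\sup_{y+z=x}\min\{f(y),g(z)\},$$
whose upper level sets are the Minkowski sums of those of $f$ and $g$. They showed that the integral polarizes with respect to $\oplus$. Its polarization is the *mixed integral*
$$V(f_1,\dots,f_n)=\int_0^1V(\{f_1\ge t\},\dots,\{f_n\ge t\})\,dt .$$
The quermassintegrals are $W_k(f)=V(f[n-k],\mathbf 1_D[k])$.

### 1.2. Previous results

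The result we improve is [MR2, Theorem 18], proved for $\alpha=0$ in [MR1]. Let $0\le k<l<n$, let $-\frac1{n-k}<\alpha\le0$, and put $g_\alpha(x)=\psi_\alpha(|x|)$. Then every $f\in \mathrm C_\alpha$ satisfies
$$\left(\frac{W_k(f)}{W_k(g_\alpha)}\right)^{1/(n-k)}\le\left(\frac{W_l(f)}{W_l(g_\alpha)}\right)^{1/(n-l)}.\tag{1}$$

For several functions, [MR1, MR2] prove rearrangement inequalities such as
$$V(f_1,\dots,f_n)\ge V(f_1^*,\dots,f_n^*),\qquad (f\oplus g)^*\ge f^*\oplus g^*.$$
The paper [MR1] also has numerical versions that hold after the functions are composed with suitable increasing maps.

Bobkov, Colesanti and Fragalà [BCF] introduced the $W_k$ independently. They proved isoperimetric inequalities for them, and Prékopa–Leindler inequalities for a different addition. Recently Madiman, Manui, Zawalski and Zvavitch [MMZZ] proved sumset inequalities in $\mathrm C_\alpha$, of Plünnecke–Ruzsa, Rogers–Shephard and related types.

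To my knowledge, (1) has remained the best numerical inequality of Alexandrov–Fenchel type for these mixed integrals. I know of no earlier optimal constant for several independently chosen functions.

### 1.3. New results

Let $S$ be a positive random variable with $\mathbb P(S>s)=\psi_\alpha(s)$, and put $M(t)=\mathbb E S^t$. For $t>0$, this moment is finite exactly when $\alpha>-1/t$. If $\alpha=0$, then $M(t)=\Gamma(t+1)$. The finite integer moments are
$$M(k)=\frac{k!}{(1+\alpha)(1+2\alpha)\cdots(1+k\alpha)}.$$

Fix integers $p\ge2$ and $d\ge0$ with $N:=p+d\le n$. A *reference tuple* is
$$\mathcal H=(h_1,\dots,h_d,\mathbf 1_{C_1},\dots,\mathbf 1_{C_{n-N}}),$$
where $h_j\in\mathrm C_\alpha$ and the $C_k$ are convex bodies. The choice $d=n-p$ allows arbitrary reference functions.

**Theorem 1 (Alexandrov–Fenchel).** Let $p=p_1+\dots+p_m$ with $m\ge2$ and positive integers $p_i$, and put $\theta_i=p_i/p$. Fix $1\le q\le m$. Put $N_i=N$ for $i\le q$ and $N_i=d$ for $i>q$.

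Let $-1/N<\alpha\le1$, and let $f_1,\dots,f_m\in\mathrm C_\alpha$, where $f_i$ is an indicator for $i>q$. (So $q=m$ imposes no restriction.) Then, for every reference tuple,
$$V(f_1[p_1],\dots,f_m[p_m],\mathcal H)\ \ge\ c\,\prod_{i=1}^mV(f_i[p],\mathcal H)^{\theta_i},\tag{2}$$
where
$$c=\min_{I\subseteq\{1,\dots,m\}}\frac{M\big(\sum_{i\in I}\theta_iN_i\big)}{\prod_{i\in I}M(N_i)^{\theta_i}}.\tag{3}$$
Moreover:

1. If $p$ divides $d$, in particular if $d=0$, equality is attained with both sides positive.
2. If $p$ divides $d$ and $\alpha\le-1/N$, then (2) fails for every positive constant, even for compactly supported functions.
3. If $\alpha=0$ and $q=m$, then for all $p$ and $d$ the optimal constant is less than $2c$.

To recover (1), take
$$d=0,\quad m=2,\quad q=1,\quad p_1=n-l,\quad p_2=l-k,\quad f_2=\mathbf 1_D,\quad C_1=\dots=C_k=D.$$
Then $c=M(n-l)/M(n-k)^{\theta_1}$. Since $W_j(g_\alpha)=|D|\,M(n-j)$, inequality (2) becomes (1).

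For $0\le j\le p$, put
$$\gamma_j=\frac{M(jN/p)}{M(N)^{j/p}}\le1,\qquad B(a,b)=\sum_{j=0}^p\binom pj\gamma_j\,a^jb^{p-j}.$$

**Theorem 2 (Brunn–Minkowski).** Let $-1/N<\alpha\le1$ and $f,g\in\mathrm C_\alpha$. Put $a=V(f[p],\mathcal H)^{1/p}$ and $b=V(g[p],\mathcal H)^{1/p}$. Then
$$V((f\oplus g)[p],\mathcal H)\ge\min\{B(a,b),B(b,a)\}.\tag{4}$$
If $p$ divides $d$, equality is attained for every prescribed pair $a,b>0$.

For a convex body $K\ni0$, let $\|x\|_K=\inf\{s>0:x\in sK\}$ and $f_K(x)=\psi_\alpha(\|x\|_K)$. Then $f_K\in \mathrm C_\alpha$.

**Theorem 3 (Equality).** In Theorem 1, suppose that $p=n$, $q=m$, $-1/n<\alpha\le0$, and $\int f_i>0$ for all $i$. Equality holds in (2) if and only if there are a minimizing set $I$ in (3) and pairwise homothetic $n$-dimensional convex bodies $K_i\ni0$ such that $f_i$ is a translate of $f_{K_i}$ for $i\in I$, and of $\mathbf 1_{K_i}$ for $i\notin I$.

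In the log-concave case the constants are as follows.

**Corollary 4.** Let $n\ge2$, and let all functions belong to $\mathrm C_0$.

**(a)** For $\mathcal H=(h_3,\dots,h_n)$,
$$V(f,g,\mathcal H)^2\ge\frac{\Gamma(\frac n2+1)^2}{n!}\,V(f,f,\mathcal H)\,V(g,g,\mathcal H).$$
The constant is optimal for even $n$. For odd $n$ it is optimal up to a factor $1+\frac1{n+1}$. If all the $h_j$ are indicators, the optimal constant is $\frac12$ in every dimension.

**(b)** With $k=\lfloor (n!)^{1/n}\rfloor$,
$$V(f_1,\dots,f_n)\ge\frac{k!}{(n!)^{k/n}}\prod_{i=1}^n\Big(\int f_i\Big)^{1/n}.$$

**(c)** For $1\le j\le n/2$,
$$V(f[j],g[n-j])\ge\frac{j!}{(n!)^{j/n}}\Big(\int f\Big)^{j/n}\Big(\int g\Big)^{1-j/n}.$$

**(d)** If $\int f\le\int g$, then
$$\int f\oplus g\ge\sum_{j=0}^n\binom nj\frac{j!}{(n!)^{j/n}}\Big(\int f\Big)^{j/n}\Big(\int g\Big)^{1-j/n}.$$

The bounds (b), (c) and (d) are attained in every dimension.

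For comparison, rearrangement, Chebyshev's integral inequality and (1) together give (b) with the constant $1/n!$. The optimal constant is $e^{-(1+o(1))n/e}$, and its extremals consist of about $n/e$ exponential cones $f_{K_i}$ together with indicators.

I do not determine the exact optimal constant when $p\nmid d$, and I do not treat optimal constants for $\alpha>1$.

### 1.4. Method

Inequality (1) rests on a comparison of two moments of one function. We need a sharp reverse Hölder inequality for several functions. When the reference functions are not indicators, we have no concavity for these functions, only bounds on their logarithmic slopes. Related reverse Hölder inequalities are known for concave functions [Bo, HM], and for one quasi-monotone or log-Lipschitz function [Ma, EM].

Theorem 5 below solves the extremal problem that we need. Its proof tests the second variation along translations, a device familiar from the instability theorems of Casten–Holland [CH] and Matano [Mat]. Sharpness comes from an explicit configuration of rectangles.

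We use the following classical facts [Sch, Chapters 5 and 7]. Mixed volumes are multilinear, monotone and translation invariant. For an $(n-p)$-tuple $\mathcal C$ of convex bodies,
$$V(K_1[p_1],\dots,K_m[p_m],\mathcal C)\ge\prod_iV(K_i[p],\mathcal C)^{p_i/p},\tag{5}$$
$$V((K+L)[p],\mathcal C)^{1/p}\ge V(K[p],\mathcal C)^{1/p}+V(L[p],\mathcal C)^{1/p}.\tag{6}$$
For $n$-dimensional bodies, equality holds in Minkowski's inequality $V(K[n-1],L)^n\ge|K|^{n-1}|L|$ exactly when $K$ and $L$ are homothetic.

## 2. A one-dimensional extremal problem

For $r\ge0$, let $\mathcal A(r)$ be the set of nondecreasing functions $A:(0,\infty)\to(0,\infty)$ such that $A(s)/s^r$ is nonincreasing. We consider two kinds of integrand on $(0,\infty)^m$:

- **(H)** $\Phi(y)=\prod_i y_i^{\theta_i}$, where $m\ge2$, $\theta_i>0$ and $\sum_i\theta_i=1$.
- **(M)** $\Phi(y)=(ay_1^{1/p}+by_2^{1/p})^p$, where $m=2$, $p>1$ and $a,b>0$.

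**Theorem 5.** Let $N_1,\dots,N_m\in[0,N]$. Let $T$ be a positive random variable such that $\log T$ has density $w=e^{-U}$, where $U\in C^2(\mathbb R)$, $U''>0$, and
$$\int_{\mathbb R}(1+e^{Nx})\sup_{|z|\le1}\big(w+|w'|+|w''|\big)(x+z)\,dx<\infty.\tag{7}$$
Let $\Phi$ be of type (H) or (M). Then $\mathbb E\,\Phi(A_1(T),\dots,A_m(T))$ attains its minimum over all $A_i\in\mathcal A(N_i)$ with $\mathbb EA_i(T)=1$. For every minimizer and every $i$,
$$A_i\equiv1\qquad\text{or}\qquad A_i(s)\equiv s^{N_i}/\mathbb ET^{N_i}.$$

**Proof.** All unmarked integrals are over $\mathbb R$. Put
$$u_i(x)=\log A_i(e^x),\qquad \Psi(v)=\Phi(e^{v_1},\dots,e^{v_m}).$$
We minimize $G(u)=\int\Psi(u)\,w$ over Lipschitz functions $u_i$ satisfying
$$0\le u_i'\le N_i\ \text{ a.e.},\qquad\int e^{u_i}w=1.$$

Subscripts on $\Psi$, and on $F$ below, denote partial derivatives. For both types of integrand,
$$\Psi_{ij}(v)=\delta_{ij}\Psi_i(v)-\kappa(v)\,Q_{ij},\tag{8}$$
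where $0<\kappa\le\Psi$ and $Q$ is a *constant* positive semidefinite matrix with positive diagonal. For (H), take $\kappa=\Psi$ and $Q_{ij}=\delta_{ij}\theta_i-\theta_i\theta_j$. For (M), take
$$\kappa=\Big(1-\frac1p\Big)\frac{\Psi_1\Psi_2}{\Psi},\qquad Q=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
Since $y_i^2\partial_i^2\Phi=\Psi_{ii}-\Psi_i<0$, the function $\Phi$ is strictly concave in each variable separately. Also, $\Psi$ and its first and second derivatives are bounded by a constant times $\sum_ie^{v_i}$.

*Step 1: existence.* Every admissible $u$ satisfies
$$\min\{1,e^{Nx}\}\le e^{u_i(x)-u_i(0)}\le\max\{1,e^{Nx}\}.$$
The normalization therefore bounds $|u_i(0)|$ uniformly, and $e^{u_i(x)}\le C(1+e^{Nx})$. By the Arzelà–Ascoli theorem and dominated convergence, a minimizer exists. Together with (7), these bounds also justify the differentiations under the integral sign below.

From now on $u$ is a fixed minimizer.

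*Step 2: the first variation.* Define
$$\lambda_i=\int\Psi_i(u)\,w,\qquad F(v)=\Psi(v)-\sum_i\lambda_ie^{v_i},\qquad P_i(x)=\int_{-\infty}^xF_i(u)\,w .$$
Then $P_i(\pm\infty)=0$, and (8) gives
$$F_{ij}=\delta_{ij}F_i-\kappa\, Q_{ij}.\tag{9}$$

Let $E\subset\mathbb R$ be bounded and measurable, let $t\in\{0,N_i\}$, and put $\eta(x)=\int_{-\infty}^x(t-u_i')\mathbf 1_E$. For $0\le\varepsilon\le1$ we may replace $u_i$ by the admissible function
$$u_i+\varepsilon\eta-\log\int e^{u_i+\varepsilon\eta}w .$$
Differentiating $G$ at $\varepsilon=0^+$ gives
$$0\le\int P_i'\,\eta=\int_EP_i\,(u_i'-t).$$
As $E$ and $t$ are arbitrary,
$$u_i'=N_i\ \text{ a.e. on }\{P_i>0\},\qquad u_i'=0\ \text{ a.e. on }\{P_i<0\}.\tag{10}$$

We also claim that
$$N_i>0\quad\Longrightarrow\quad P_i\not\equiv0.\tag{11}$$
If $P_i\equiv0$, then $\partial_i\Phi(A_1(s),\dots,A_m(s))=\lambda_i$ for all $s$. Since $N_i>0$, there is an admissible $\tilde A_i\ne A_i$. By strict concavity, replacing $A_i$ by $\tilde A_i$ changes the functional by an amount strictly less than $\lambda_i\,\mathbb E(\tilde A_i(T)-A_i(T))=0$. This contradicts minimality and proves (11).

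*Step 3: integral identities.* Let $y$ lie in the box $\mathcal B=\prod_i[0,N_i]$, and write $P_i^\pm=\max\{\pm P_i,0\}$. The function
$$(N_i-y_i)P_i^++y_iP_i^-$$
is nonnegative and absolutely continuous, and it vanishes at $\pm\infty$. Its derivative equals $P_i'(u_i'-y_i)$ almost everywhere, by (10) and because $P_i'=0$ a.e. on $\{P_i=0\}$. Hence
$$\int P_i'\,(u_i'-y_i)=0.\tag{12}$$
Integration by parts also gives
$$R(y):=-\sum_i\int P_i'\,(u_i'-y_i)\,U'=\sum_i\int\big[(N_i-y_i)P_i^++y_iP_i^-\big]\,U''\ \ge0.\tag{13}$$
To see that the boundary terms vanish, note that $P_i'U'$ is integrable by (7). The function $U'$ is increasing, and it is positive near $+\infty$ because $w$ is integrable. So for large $x$,
$$|P_i(x)U'(x)|\le\int_x^\infty|P_i'U'|\longrightarrow0.$$
The argument at $-\infty$ is the same.

Now put
$$Z=\int\kappa(u)\,w>0,\qquad \tau=\frac1Z\int u'\,\kappa(u)\,w\ \in\mathcal B.$$
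The function $P_i'=F_i(u)w$ is locally Lipschitz. By (9),
$$P_i''=P_i'u_i'-\kappa(u)\,(Qu')_i\,w-P_i'U'\quad\text{a.e.}$$
Both $P_i'$ and $P_i''$ are integrable, so $\int P_i''=0$. Using (12) with $y=0$, we obtain $\int P_i'U'=-Z(Q\tau)_i$. Consequently
$$R(y)=R(\tau)+Z\langle Q\tau,\tau-y\rangle\qquad(y\in\mathcal B).\tag{14}$$

*Step 4: the second variation along translations.* For $|z|<1$, put
$$w_z(x)=w(x-z),\qquad \ell_i(z)=\log\int e^{u_i}w_z .$$
The function $\ell$ is $C^2$, with $\ell(0)=0$. The vector $\mu=\ell'(0)$ has coordinates $\mu_i=\int u_i'e^{u_i}w$, so $\mu\in\mathcal B$.

The tuple $u(\cdot+z)-\ell(z)$ is admissible. Hence the $C^2$ function
$$J(z)=G\big(u(\cdot+z)-\ell(z)\big)=\sum_i\lambda_i+\int F(u-\ell(z))\,w_z$$
has a minimum at $z=0$. Differentiating once and integrating by parts gives
$$J'(z)=\sum_i\int F_i(u-\ell(z))\,\big(u_i'-\ell_i'(z)\big)\,w_z .$$
Since $\partial_zw_z|_{z=0}=U'w$, a second differentiation gives
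$$J''(0)=\sum_i\int P_i'\,(u_i'-\mu_i)\,U'-\sum_i\ell_i''(0)\int P_i'-\sum_{i,j}\mu_j\int F_{ij}(u)\,(u_i'-\mu_i)\,w .$$
The first term is $-R(\mu)$, and the second vanishes. By (9) and (12), the third term, including its sign, is $Z\langle Q\mu,\tau-\mu\rangle$. Now (14) yields
$$J''(0)=-R(\tau)-Z\,\langle Q(\tau-\mu),\tau-\mu\rangle .\tag{15}$$

*Step 5: conclusion.* We have $J''(0)\ge0$ and $R(\tau)\ge0$, and $Q$ is positive semidefinite. So (15) forces $R(\tau)=0$. Since $U''>0$, (13) gives
$$(N_i-\tau_i)P_i^+\equiv0\quad\text{and}\quad\tau_iP_i^-\equiv0\qquad\text{for every }i.$$

If $N_i>0$, then (11) implies $\tau_i\in\{0,N_i\}$. But $\tau_i$ is an average of $u_i'\in[0,N_i]$ against an everywhere positive density. Thus $u_i'=0$ a.e. or $u_i'=N_i$ a.e. If $N_i=0$, the same conclusion is trivial. ∎

We now return to the variable $S$ of §1.3.

**Corollary 6.** Let $-1/N<\alpha\le1$, let $N_i\in[0,N]$ and $A_i\in\mathcal A(N_i)$, and let $\Phi$ be of type (H) or (M). Then
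$$\mathbb E\,\Phi\left(\frac{A_1(S)}{\mathbb EA_1(S)},\dots,\frac{A_m(S)}{\mathbb EA_m(S)}\right)\ge\min_{t_i\in\{0,N_i\}}\mathbb E\,\Phi\left(\frac{S^{t_1}}{M(t_1)},\dots,\frac{S^{t_m}}{M(t_m)}\right).\tag{16}$$
For $\alpha\le0$, equality holds exactly when there is a minimizing $(t_i)$ such that each $A_i$ is proportional to $s^{t_i}$.

**Proof.** The density of $\log S$ is $w(x)=-e^x\psi_\alpha'(e^x)$.

For $\alpha=0$ we have $U=e^x-x$, and Theorem 5 applies.

For $\alpha<0$ we have
$$U=-x+(1-1/\alpha)\log(1-\alpha e^x).$$
Here $U''>0$, the functions $U'$ and $U''$ are bounded, and $w=O(\min\{e^x,e^{x/\alpha}\})$. Since $N<-1/\alpha$, condition (7) holds and Theorem 5 applies again.

For $0<\alpha\le1$, the density is $e^x(1-\alpha e^x)^{1/\alpha-1}$ on $\{\alpha e^x<1\}$ and zero elsewhere. Put
$$U_k(x)=-x+\Big(\frac1\alpha-1\Big)\sum_{j=1}^k\frac{(\alpha e^x)^j}{j}+(\alpha e^x)^k .$$
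After normalization, $e^{-U_k}$ satisfies the hypotheses of Theorem 5. Moreover $e^{-U_k}\to w$ a.e., and $e^{-U_k(x)}\le e^{1+x-\alpha e^x}$. Inequality (16) for these densities therefore passes to the limit by dominated convergence. ∎

## 3. Proofs of the inequalities and of the equality case

For $f\in\mathrm C_\alpha$ and $s>0$ with $\psi_\alpha(s)>0$, write
$$K_f(s)=\{f\ge\psi_\alpha(s)\}.$$
Let $\mathcal H(s)$ be the tuple of these sets for the members of $\mathcal H$. The *profile* of $(f_1,\dots,f_n)$ is
$$A(s)=V(K_{f_1}(s),\dots,K_{f_n}(s)).$$
The substitution $t=\psi_\alpha(s)$ gives
$$V(f_1,\dots,f_n)=\mathbb EA(S).\tag{17}$$

The next lemma is standard for the volume of a single function; see, for example, [MMZZ].

**Lemma 7.** Suppose that at most $r$ of the functions $f_1,\dots,f_n\in\mathrm C_\alpha$, counted with repetition, are not indicators. Then their profile either vanishes identically or is the restriction of a member of $\mathcal A(r)$.

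**Proof.** Let $f(x_0)=1$ and $s\le s'$. The convex function $\psi_\alpha^{-1}\circ f$ vanishes at $x_0$, so
$$K_f(s)-x_0\ \subseteq\ K_f(s')-x_0\ \subseteq\ \frac{s'}{s}\,\big(K_f(s)-x_0\big).\tag{18}$$
For an indicator, $K_f(s)$ does not depend on $s$. The basic properties of mixed volumes now give
$$A(s)\le A(s')\le(s'/s)^rA(s).$$
If $\alpha>0$, extend $A$ to $[1/\alpha,\infty)$ by the finite constant $\lim_{s\uparrow1/\alpha}A(s)$. ∎

In particular, the mixed integrals in (2) and (4) are finite when $\alpha>-1/N$.

**Proof of (2).** Let $A_i$ be the profile of $(f_i[p],\mathcal H)$. If some $A_i$ vanishes identically, there is nothing to prove. Otherwise $A_i\in\mathcal A(N_i)$ by Lemma 7. Apply (5) at each level, and then (16) with the integrand (H):
$$V(f_1[p_1],\dots,f_m[p_m],\mathcal H)\ \ge\ \mathbb E\prod_iA_i(S)^{\theta_i}\ \ge\ c\prod_i\big(\mathbb EA_i(S)\big)^{\theta_i}.\tag{19}$$
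By (17), this is (2). ∎

**Proof of (4).** Let $A_1$ and $A_2$ be the profiles of $(f[p],\mathcal H)$ and $(g[p],\mathcal H)$. Then $\mathbb EA_1(S)=a^p$ and $\mathbb EA_2(S)=b^p$. By (6),
$$V((f\oplus g)[p],\mathcal H)\ge\mathbb E\big(A_1(S)^{1/p}+A_2(S)^{1/p}\big)^p.$$
If $ab=0$, this is already (4). Otherwise apply (16) with the integrand (M) and $N_1=N_2=N$. The four values in the minimum are
$$(a+b)^p,\quad (a+b)^p,\quad B(a,b),\quad B(b,a).$$
The last two are at most $(a+b)^p$, because $\gamma_j\le1$ by Jensen's inequality. ∎

**Proof of Theorem 3.** Suppose that equality holds in (2), and hence throughout (19). By Corollary 6, there is a minimizing set $I$ such that $|K_{f_i}(s)|$ is a positive multiple of $s^n$ for $i\in I$ and a positive constant for $i\notin I$.

Nested convex bodies with the same positive volume coincide. So (18) shows that $K_{f_i}(s)=x_i+sK_i$ for $i\in I$ and $K_{f_i}(s)=x_i+K_i$ for $i\notin I$, where $0\in K_i$. Thus the $f_i$ are translates of $f_{K_i}$ and $\mathbf 1_{K_i}$, respectively.

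For functions of this form, equality in (2) is equivalent to
$$V(L_1,\dots,L_n)^n=\prod_j|L_j|,$$
where the list $L_1,\dots,L_n$ contains $p_i$ copies of each $K_i$. This holds when the bodies are homothetic. Conversely, (5) and Minkowski's inequality give
$$V(L_1,\dots,L_n)^{n-1}\ge\prod_{j<n}V(L_j[n-1],L_n)\ge\prod_{j\le n}|L_j|^{(n-1)/n}.$$
Equality therefore forces each $L_j$ to be homothetic to $L_n$. ∎

## 4. Sharpness

### 4.1. The construction

Choose $\rho>0$ and integers $r_1,\dots,r_p\ge0$ with sum $d$. Label $N$ of the standard basis vectors as
$$e_{\nu,k},\qquad 1\le \nu\le p,\quad 0\le k\le r_\nu .$$
We call the vectors with a fixed $\nu$ a *row*. Let $C_1,\dots,C_{n-N}$ be the unit segments along the remaining basis vectors, and put
$$K=\sum_{\nu=1}^p[0,e_{\nu,0}],\qquad L=\sum_{\nu=1}^p[0,e_{\nu,r_\nu}].$$

The $d$ reference functions are $h_{\nu,k}$ with $1\le k\le r_\nu$. They are defined by
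$$h_{\nu,k}(xe_{\nu,k-1}+ye_{\nu,k})=\psi_\alpha(\rho y)\qquad(0\le x\le1,\ y\ge0),$$
and they vanish elsewhere. They belong to $\mathrm C_\alpha$, and their level sets are the rectangles
$$K_{h_{\nu,k}}(s)=[0,e_{\nu,k-1}]+(s/\rho)\,[0,e_{\nu,k}].$$

**Lemma 8.** For this reference tuple and all $x,y\ge0$,
$$V((xK+yL)[p],\mathcal H(s))=\omega\prod_{\nu=1}^p\big(x(s/\rho)^{r_\nu}+y\big),\qquad \omega=\frac{p!}{n!}.\tag{20}$$

**Proof.** Expand by multilinearity into mixed volumes of unit coordinate segments. Such a mixed volume equals $1/n!$ if every basis vector occurs exactly once, and it is zero otherwise.

Consider a nonzero term. The rectangles supply $r_\nu$ of the $r_\nu+1$ vectors in row $\nu$. So exactly one vector of each row comes from the first $p$ arguments. There are $p!$ ways to assign these arguments to the rows.

In row $\nu$ there are two possibilities.

- The vector comes from $xK$, so it is $e_{\nu,0}$. The rectangles must then supply $e_{\nu,1},\dots,e_{\nu,r_\nu}$ in turn. The weight is $x(s/\rho)^{r_\nu}$.
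- The vector comes from $yL$, so it is $e_{\nu,r_\nu}$. The rectangles must then supply $e_{\nu,r_\nu-1},\dots,e_{\nu,0}$ in turn. The weight is $y$.

The choices in different rows are independent, which gives (20). ∎

These examples have lower-dimensional supports, but that is inessential. Replacing each function $f$ by $f\oplus\mathbf 1_{\varepsilon D}$ preserves $\mathrm C_\alpha$ and the class of indicators. By multilinearity, the mixed integrals converge as $\varepsilon\to0$. So the optimal constants are the same for functions with positive integral.

### 4.2. Attainment in Theorems 1 and 2

Let $d=pr$. Take $\rho=1$ and all $r_\nu=r$. Comparing coefficients in (20) gives
$$V(K[j],L[p-j],\mathcal H(s))=\omega s^{jr}.$$
Given $I\subseteq\{1,\dots,m\}$, choose
$$f_i=\begin{cases}f_K,& i\in I,\ i\le q,\\ \mathbf 1_K,& i\in I,\ i>q,\\ \mathbf 1_L,& i\notin I.\end{cases}$$

The level sets of $f_K$ are $sK$. Hence the profile of $(f_i[p],\mathcal H)$ is $\omega s^{N_i}$ for $i\in I$, and $\omega$ otherwise. We have $\theta_iN_i=p_i(r+1)$ for $i\le q$ and $\theta_iN_i=p_ir$ for $i>q$. So the profile of the left side of (2) is
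$$\omega\, s^{\sum_{i\in I}\theta_iN_i}.$$
A minimizing $I$ therefore gives equality in (2). This proves part 1 of Theorem 1.

For Theorem 2, take $f=f_{xK}$ and $g=\mathbf 1_{yL}$ with $x,y>0$. Then $a=x(\omega M(N))^{1/p}$ and $b=y\omega^{1/p}$ are arbitrary positive numbers, and (20) gives
$$V((f\oplus g)[p],\mathcal H)=\omega\,\mathbb E(xS^{N/p}+y)^p=B(a,b).$$
Exchanging the roles of $f$ and $g$ realizes $B(b,a)$. This completes the proof of Theorem 2.

### 4.3. The threshold for α

Since the classes are nested, it suffices to treat $\alpha=-1/N$. Use the example of §4.2 with $I=\{1\}$, and multiply each function $f$ in it by the indicator of $K_f(R)$. The new functions lie in $\mathrm C_\alpha$ and have compact support. Their level sets are $K_f(\min\{s,R\})$.

The left side of (2), divided by the product on the right, is now
$$\frac{\mathbb E\min\{S,R\}^{\theta_1N}}{\big(\mathbb E\min\{S,R\}^N\big)^{\theta_1}}.$$
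This tends to $0$ as $R\to\infty$, because $M(\theta_1N)<\infty=M(N)$. This proves part 2 of Theorem 1.

### 4.4. The case $p\nmid d$

Let $\alpha=0$ and $q=m$. Write $d/p=r+\varepsilon$ with $r$ an integer and $0<\varepsilon<1$. Take $\varepsilon p$ of the $r_\nu$ equal to $r+1$ and the others equal to $r$.

Let $I$ minimize (3), and put $j=\sum_{i\in I}p_i$ and $t=jN/p$. Then $c=\gamma_j$. Also $1\le j\le p-1$, since $\gamma_0=\gamma_p=1$ and all the other $\gamma_i$ are less than 1. Choose the $f_i$ as in §4.2.

Write $z=s/\rho$. By (20), $\omega^{-1}V(K[j],L[p-j],\mathcal H(s))$ is the $j$-th elementary symmetric mean of $z^{r_1},\dots,z^{r_p}$. By Maclaurin's inequality it is at most $z^{rj}(1-\varepsilon+\varepsilon z)^j$. Moreover,
$$V(f_K[p],\mathcal H)=\omega\rho^{-d}M(N),\qquad V(\mathbf 1_L[p],\mathcal H)=\omega.$$
Hence the optimal constant $c_*$ in (2) satisfies
$$\frac{c_*}{c}\le\frac1{\Gamma(t+1)}\,\mathbb E\Big[S^t\,\big(1-\varepsilon+\varepsilon S/\rho\big)^j\,(S/\rho)^{-\varepsilon j}\Big].\tag{21}$$

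Take $\rho=t$, and put $t_0=t-\varepsilon j=j(r+1)$. Then $1\le t_0<t<2t_0$. Using $1-\varepsilon+\varepsilon z\le e^{\varepsilon(z-1)}$ and evaluating the gamma integral, we get
$$\frac{c_*}c\le\frac{\Gamma(t_0)\,(e/t_0)^{t_0}}{\Gamma(t)\,(e/t)^{t}}\le\sqrt{t/t_0}\;e^{1/(12t_0)}<\sqrt2\,e^{1/12}<2 .$$
The second inequality uses Stirling's bounds $1\le\Gamma(x)(e/x)^x\sqrt{x/(2\pi)}\le e^{1/(12x)}$. This proves part 3 and completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 4

**(a)** Apply Theorem 1 with $p=m=q=2$. Then $c^2=\Gamma(N/2+1)^2/N!$. The choice $d=n-2$ gives the stated inequality, which is sharp when $n$ is even. The choice $d=0$ gives the sharp constant $\frac12$.

Now let $n=N=2k+1$. In (21) we have $j=1$, $\varepsilon=\frac12$ and $t=k+\frac12$. Taking $\rho=k+1$ gives
$$\frac{c_*^2}{c^2}\le\frac{k!\,(k+1)!}{\Gamma(k+\frac32)^2}\le\frac{k+\frac32}{k+1}=1+\frac1{n+1}.$$
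Here we used log-convexity in the form $\Gamma(k+2)^2\le\Gamma(k+\frac32)\Gamma(k+\frac52)$.

For the remaining parts take $p=N=n$, so that $d=0$ and $\gamma_j=j!/(n!)^{j/n}$. The bounds of Theorems 1 and 2 are then attained, and it remains to identify the minima.

**(b)** With $m=q=n$, the constant is $\min_j\gamma_j$. Since $\gamma_j/\gamma_{j-1}=j/(n!)^{1/n}$, the minimum occurs at $j=\lfloor(n!)^{1/n}\rfloor$.

**(c)** With $m=q=2$, the constant is $\min\{\gamma_j,\gamma_{n-j}\}$. Extend $\gamma_t=\Gamma(t+1)/(n!)^{t/n}$ to real $t$. The function $t\mapsto\log(\gamma_{n-t}/\gamma_t)$ vanishes at $0$ and at $n/2$. It is concave between these points, because $(\log\Gamma)''$ is decreasing. Hence $\gamma_j\le\gamma_{n-j}$ for $j\le n/2$.

**(d)** For $a\le b$, the inequality just proved gives
$$B(b,a)-B(a,b)=\sum_{j<n/2}\binom nj(\gamma_{n-j}-\gamma_j)\big(a^jb^{n-j}-a^{n-j}b^j\big)\ge0 .$$
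So the minimum in (4) is $B(a,b)$. ∎

## References

[BCF] S. G. Bobkov, A. Colesanti, I. Fragalà, *Quermassintegrals of quasi-concave functions and generalized Prékopa–Leindler inequalities*, Manuscripta Math. 143 (2014), 131–169.

[Bo] C. Borell, *Inverse Hölder inequalities in one and several dimensions*, J. Math. Anal. Appl. 41 (1973), 300–312.

[CH] R. G. Casten, C. J. Holland, *Instability results for reaction diffusion equations with Neumann boundary conditions*, J. Differential Equations 27 (1978), 266–273.

[EM] E. Milman, *Reverse Hölder inequalities for log-Lipschitz functions*, arXiv:2007.14149.

[HM] H. Heinig, L. Maligranda, *Weighted inequalities for monotone and concave functions*, Studia Math. 116 (1995), 133–165.

[Ma] L. Maligranda, *Weighted inequalities for monotone functions*, Collect. Math. 48 (1997), 687–700.

[Mat] H. Matano, *Asymptotic behavior and stability of solutions of semilinear diffusion equations*, Publ. Res. Inst. Math. Sci. 15 (1979), 401–454.

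[MMZZ] M. Madiman, A. Manui, B. Zawalski, A. Zvavitch, *Integral inequalities for α-convolutions of α-concave functions*, arXiv:2608.10456.

[MR1] V. Milman, L. Rotem, *Mixed integrals and related inequalities*, J. Funct. Anal. 264 (2013), 570–604; arXiv:1210.4346.

[MR2] V. Milman, L. Rotem, *α-concave functions and a functional extension of mixed volumes*, Electron. Res. Announc. Math. Sci. 20 (2013), 1–11; arXiv:1302.0823.

[Sch] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
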